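\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,lmodern}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bsigma}{\boldsymbol{\sigma}}
\newcommand{\h}{\operatorname{H}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\HN}{\operatorname{HN}}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{propb}{Proposition B}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

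\title[Newton-Okounkov bodies via duality]{Newton-Okounkov bodies on projective bundles over curves via duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Montero's description of the Newton-Okounkov bodies of a projective bundle $\PP(E)$ over a curve, for all big classes and all linear flags. One inclusion is obtained by multiplying lifts of powers of linear forms. The other follows from the same construction for the dual bundle. The proof involves no volumes, no restricted linear series and no filtration of the symmetric powers of $E$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a vector bundle $E$ of rank $r\geq 2$ on a smooth projective curve $C$, over an algebraically closed field $k$ of characteristic zero. The space $\N^1(\PP(E))_\RR$ has a basis formed by the tautological class $\xi$ and the class $f$ of a fiber of $\pi:\PP(E)\to C$. Positivity on $\PP(E)$ is governed by the Harder-Narasimhan filtration
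$$\HN_\bullet(E):\ 0=E_\ell\subseteq E_{\ell-1}\subseteq\cdots\subseteq E_0=E.$$
List the slopes of the quotients $E_{j-1}/E_j$, repeating each as often as the rank of its quotient, in a vector
$$\bsigma=(\sigma_1,\ldots,\sigma_r),\qquad \mu_{\max}(E)=\sigma_1\geq\cdots\geq\sigma_r=\mu_{\min}(E).$$
The last entry determines the nef cone, by Hartshorne \cite{Ha71} and Miyaoka \cite{Miy87}. The first determines the pseudo-effective cone, by Nakayama \cite[Chapter IV]{Nak04}. The whole vector determines the volume function, by Wolfe \cite{Wol05} and Chen \cite{Che11}.

Montero \cite{Mon19} refined these results by computing the Newton-Okounkov bodies \cite{Ok96,KK12,LM09} of $\PP(E)$ with respect to \emph{linear flags}, which consist of a fiber of $\pi$ and a complete flag of linear subspaces in it. The position of such a flag relative to $\HN_\bullet(E)$ is recorded by a Schubert cell $\Omega_w$ with $w\in\mathfrak{S}_r$. A flag compatible with $\HN_\bullet(E)$ is the case $w=\mathrm{id}$ (see Definition \ref{def:flags}).

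Write $|\lambda|=\sum_i\lambda_i$ and $\bsigma\cdot\lambda=\sum_i\sigma_i\lambda_i$ for $\lambda\in\RR^r$. To a real class $\eta=a\xi-tf$ we attach the polytope
$$P_w(\eta)=\left\{(\nu_1,\lambda_{w(1)},\ldots,\lambda_{w(r-1)})\ \middle|\ \lambda\in\RR^r_{\geq0},\ |\lambda|=a,\ 0\leq\nu_1\leq\bsigma\cdot\lambda-t\right\}.$$
Our aim is a new proof of the following result. It is \cite[Theo. A]{Mon19} in the general form \cite[Theo. 5.8, Cor. 5.9]{Mon19}.

\begin{thma}[Montero]
Let $Y_\bullet$ be a linear flag on $\PP(E)$ belonging to $\Omega_w$. Then $\Delta_{Y_\bullet}(\eta)=P_w(\eta)$ for every big real class $\eta$. In particular, for every real $t<\mu_{\max}(E)$, the body $\Delta_{Y_\bullet}(\xi-tf)$ consists of the $\nu\in\RR^r_{\geq0}$ such that
$$\sum_{i=2}^r\nu_i\leq1\qquad\text{and}\qquad\sum_{i=2}^r\sigma_{w(i-1)}\nu_i+\sigma_{w(r)}\Big(1-\sum_{i=2}^r\nu_i\Big)\geq t+\nu_1.$$
The global body is $\Delta_{Y_\bullet}(\PP(E))=\{(\nu,\eta)\mid\nu\in P_w(\eta)\}$. This cone is rational polyhedral, and it depends on $E$ only through $\bsigma$, hence only through $\operatorname{gr}(\HN_\bullet(E))$.
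\end{thma}

The further inequality $\nu_1\leq\mu_{\max}(E)-t$ listed in \cite{Mon19} follows from the displayed ones. Montero's criterion for semi-stability is an immediate consequence.

\begin{propb}[Montero]
The bundle $E$ is semi-stable if and only if
$$\Delta_{Y_\bullet}(\eta)=[0,b]\times\{(\nu_2,\ldots,\nu_r)\in\RR^{r-1}_{\geq0}\mid\nu_2+\cdots+\nu_r\leq a\}$$
for all linear flags $Y_\bullet$ and all big rational classes $\eta=a(\xi-\sigma_1f)+bf$.
\end{propb}

The proof in \cite{Mon19} reduces to one nef class and identifies the slices of its body with bodies of restricted linear series. It builds toric subalgebras of these series from the Harder-Narasimhan filtrations of all the $S^mE$, which rest on the semi-stability of tensor products. It concludes by comparing volumes, and for this it differentiates the Wolfe-Chen formula. The theorem was later applied by Devey \cite{Dev22}. A related computation for flag bundles is due to Fan, Luo and Qu \cite[Theo. B]{FLQ24}, who express the Boucksom-Chen concave transform on a string polytope through the canonical reduction of a principal bundle.

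We use none of these tools. Suppose that the flag lies over $q\in C$, and let $x_1,\ldots,x_r$ be a suitable basis of $E|_q$. The argument has two steps.
\begin{enumerate}
\item A power $x_i^n$ lifts to a section whose order at $q$ is almost $n\sigma_i$. Products of these $r$ sections give a dense subset of $P_w(\eta)$ (Proposition \ref{prop:lift}).
\item Apply the first step to $E^\vee$, and pair the result with a power of an arbitrary section of $S^mE$. This gives a non-zero function regular away from $q$. Such a function cannot vanish at $q$, which is exactly the inequality $\nu_1\leq\bsigma\cdot\lambda-t$ (Proposition \ref{prop:bound}).
\end{enumerate}
The first step rests on Hartshorne's ampleness criterion \cite{Ha71}, and we include a proof of it following Miyaoka \cite[\S3]{Miy87}. The second is an analogue of the easy half of Mahler's transference principle \cite{Mah39}, in which vectors of a lattice are bounded by pairing them with the dual lattice. See Balla\"y \cite{Bal21} for transference results related to asymptotic slopes. To our knowledge, this way of computing the bodies is new. The pseudo-effective cone and the volume formula come out as corollaries.

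\subsubsection*{\bf Outline of the article}
Conventions, definitions and the general facts that we quote are collected in \S2 and \S3. The two steps above are carried out in \S4. Theorem A and Proposition B are read off from them in \S5.

\section{Preliminaries}

\subsection{Positivity of numerical classes}\label{ss:pos}
For a non-zero vector bundle $V$ on $C$, let $\pi:\PP(V)\to C$ be its bundle of one-dimensional quotients and let $\xi_V$ be the class of $\OO(1)$. Thus $\pi_*\OO(m)$ is $S^mV$ for $m\geq0$, and $\xi_V+Nf$ is ample for $N\gg0$.

We use three textbook facts on projective varieties. The sum of a nef class and an ample class is ample (Kleiman). The higher cohomology of a coherent sheaf vanishes after twisting by a large power of an ample line bundle (Serre). The big cone is the interior of the convex cone spanned by the effective classes. See \cite[Cor. 1.4.10, Theo. 1.2.6, Theo. 2.2.26]{Laz04}.

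\subsection{Schubert cells}\label{ss:schubert}
Fix a complete linear flag $Z_\bullet$ in $\PP^{r-1}$, indexed by codimension. For $w\in\mathfrak{S}_r$, the Schubert cell $\Omega_w$ consists of the flags $Z'_\bullet$ for which there are homogeneous coordinates $x_1,\ldots,x_r$ with
$$Z_i=\{x_1=\cdots=x_i=0\},\qquad Z'_i=\{x_{w(1)}=\cdots=x_{w(i)}=0\}\qquad(1\leq i<r).$$
Each complete linear flag lies in exactly one cell \cite[\S1.2]{Bri05}.

\section{Newton-Okounkov bodies and slopes}

\subsection{Newton-Okounkov bodies}\label{ss:NO}
Let $X=Y_0\supseteq Y_1\supseteq\cdots\supseteq Y_r$ be a flag of smooth projective varieties with $\dim Y_i=r-i$, and let $s$ be a non-zero section of a line bundle on $X$. The first entry of $\nu_{Y_\bullet}(s)\in\NN^r$ is the order of $s$ along $Y_1$. To get the others, divide $s$ by that power of an equation of $Y_1$, restrict to $Y_1$, and repeat. For a big divisor $D$, the body $\Delta_{Y_\bullet}(D)\subseteq\RR^r$ is the closed convex hull of the points
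$$\tfrac1m\,\nu_{Y_\bullet}(s),\qquad m\geq1,\quad 0\neq s\in\h^0(X,\OO_X(mD)).$$
It depends only on the numerical class of $D$, and $\Delta_{Y_\bullet}(pD)=p\Delta_{Y_\bullet}(D)$ for integers $p\geq1$ \cite[Prop. 4.1]{LM09}. It is therefore defined for big rational classes.

The global body $\Delta_{Y_\bullet}(X)\subseteq\RR^r\times\N^1(X)_\RR$ of \cite[Theo. B]{LM09} is the closure of the set of pairs $(\nu,\eta)$ with $\eta$ big and rational and $\nu\in\Delta_{Y_\bullet}(\eta)$. The body of a big real class is defined as the fiber of $\Delta_{Y_\bullet}(X)$ over that class.

\subsection{Harder-Narasimhan filtrations and adapted bases}\label{ss:HN}
The slope of a non-zero vector bundle $V$ is $\mu(V)=\deg V/\rk V$, and $V$ is semi-stable if none of its non-zero quotient bundles has smaller slope. There is a unique filtration $0=V_\ell\subsetneq\cdots\subsetneq V_0=V$ by sub-bundles such that the quotients $V_{j-1}/V_j$ are semi-stable with slopes $\mu_1<\cdots<\mu_\ell$ \cite[Prop. 5.4.2]{LP97}. This is $\HN_\bullet(V)$. Every non-zero quotient bundle of $V$ has slope at least $\mu_{\min}(V)=\mu_1$.

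\begin{defn}
A basis $x_1,\ldots,x_r$ of a fiber $E|_q$ is \emph{adapted} if $E_j|_q$ is spanned by $x_1,\ldots,x_{\rk E_j}$ for every $j$. We call $\sigma_i$ the \emph{slope of $x_i$}.
\end{defn}

Uniqueness of the filtration has two consequences for an adapted basis.
\begin{enumerate}
\item[(a)] \emph{Each $x_i$ lies in the fiber of a sub-bundle $V\subseteq E$ with $\mu_{\min}(V)=\sigma_i$.} Take $V=E_{j-1}$, where $\rk E_j<i\leq\rk E_{j-1}$.
\item[(b)] \emph{The dual basis $y_1,\ldots,y_r$, read backwards, is adapted for $E^\vee$, and $y_i$ has slope $-\sigma_i$.} Indeed, $\HN_\bullet(E^\vee)$ consists of the bundles $(E/E_j)^\vee$, and its quotients are the $(E_{j-1}/E_j)^\vee$.
\end{enumerate}

\section{Sections on projective bundles over curves}

Fix a point $q\in C$, a local parameter $z$ at $q$, and an adapted basis $x_1,\ldots,x_r$ of $E|_q$. Put $U=C\setminus\{q\}$.

\begin{notation}
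Let $V$ be a vector bundle on $C$ and let $0\neq s\in\h^0(U,S^mV)$. The \emph{order} $\ord(s)$ is the integer $j$ such that $z^{-j}s$ is regular and non-zero at $q$. The \emph{initial form} of $s$ is $\bar s=(z^{-j}s)(q)\in S^mV|_q$. When sections are multiplied, their orders add and their initial forms multiply, because the symmetric algebra of $V|_q$ is a domain.
\end{notation}

Write $F=\pi^{-1}(q)\subseteq\PP(V)$. For integers $m\geq0$ and $c$, the projection formula gives
\begin{equation}\label{eq:sections}
\h^0\big(\PP(V),\OO(m)(-cF)\big)=\{s\in\h^0(U,S^mV)\mid s=0\text{ or }\ord(s)\geq c\}.
\end{equation}
Under this identification, restriction to $F$ is the map $s\mapsto(z^{-c}s)(q)\in S^mV|_q$.

\begin{lemma}[Hartshorne]\label{lem:ample}
Let $V$ be a vector bundle on $C$, let $0\neq x\in V|_q$, and let $\tau<\mu_{\min}(V)$ be rational. For all sufficiently divisible $n\geq1$ there is $u\in\h^0(U,S^nV)$ with $\ord(u)=n\tau$ and $\bar u=x^n$.
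\end{lemma}

\begin{proof}
Put $\mu=\mu_{\min}(V)$. We first check that $\xi_V-\mu f$ is nef. It is positive on curves in fibers, so let $\Gamma\subseteq\PP(V)$ be an irreducible curve dominating $C$. The Galois closure of $k(\Gamma)/k(C)$ gives a smooth projective curve $C'$ and a finite map $g:C'\to\Gamma$ such that $\varphi=\pi\circ g$ is Galois, say of degree $e$.

By uniqueness, $\HN_\bullet(\varphi^*V)$ is Galois invariant, so its generic fiber is defined over $k(C)$. On a smooth curve, sub-bundles correspond bijectively to subspaces of the generic fiber. Hence this filtration is pulled back from $C$, and $\mu_{\min}(\varphi^*V)=e\mu(Q)$ for some quotient bundle $Q$ of $V$. Since $g^*\OO(1)$ is a quotient of $\varphi^*V$, we get
$$\deg g^*\OO(1)\geq\mu_{\min}(\varphi^*V)=e\mu(Q)\geq e\mu.$$
This says that $(\xi_V-\mu f)\cdot\Gamma\geq0$.

The class $\xi_V-\tau f$ lies strictly between this nef class and an ample class $\xi_V+Nf$, so it is ample. For sufficiently divisible $n$, the line bundle $L=\OO(n)(-n\tau F)$ has $\h^1(L(-F))=0$ by Serre vanishing. Thus $x^n\in\h^0(F,L|_F)$ lifts to a section of $L$, and \eqref{eq:sections} gives the claim.
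\end{proof}

\begin{propo}[Lifting monomials]\label{prop:lift}
Let $0\neq\lambda\in\QQ^r_{\geq0}$ and let $c<\bsigma\cdot\lambda$ be rational. There are an integer $m\geq1$ with $m\lambda\in\NN^r$ and a section $u\in\h^0(U,S^{m|\lambda|}E)$ such that
$$\ord(u)=mc\qquad\text{and}\qquad\bar u=x^{m\lambda}.$$
\end{propo}

\begin{proof}
Put $\varepsilon=(\bsigma\cdot\lambda-c)/|\lambda|>0$. Apply Lemma \ref{lem:ample} to the sub-bundles of \S\ref{ss:HN}(a). For one common $n$, we obtain sections $u_1,\ldots,u_r\in\h^0(U,S^nE)$ with $\ord(u_i)=n(\sigma_i-\varepsilon)$ and $\bar u_i=x_i^n$. Choose an integer $p\geq1$ with $p\lambda\in\NN^r$, and take $m=np$ and $u=\prod_iu_i^{p\lambda_i}$. Then $\bar u=x^{m\lambda}$ and $\ord(u)=m(\bsigma\cdot\lambda-\varepsilon|\lambda|)=mc$.
\end{proof}

Fix $w\in\mathfrak{S}_r$. The \emph{leading exponent} of a non-zero form $G\in S^dE|_q$ is the $\alpha\in\NN^r$ for which $(\alpha_{w(1)},\ldots,\alpha_{w(r)})$ is lexicographically smallest, among those such that $x^\alpha$ occurs in $G$. If this monomial has coefficient $\gamma$ in $G$, then $x^{m\alpha}$ has coefficient $\gamma^m$ in $G^m$.

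\begin{propo}[Duality bound]\label{prop:bound}
Let $d\geq1$, let $0\neq s\in\h^0(U,S^dE)$, and let $\alpha$ be the leading exponent of $\bar s$. Then $\ord(s)\leq\bsigma\cdot\alpha$.
\end{propo}

\begin{proof}
Let $c>\bsigma\cdot\alpha$ be rational, so that $-c<(-\bsigma)\cdot\alpha$. By \S\ref{ss:HN}(b) and Proposition \ref{prop:lift} for $E^\vee$, there are $m\geq1$ and $u\in\h^0(U,S^{md}(E^\vee))$ with $\ord(u)=-mc$ and $\bar u=y^{m\alpha}$.

For $N=md$, consider the $\OO_C$-bilinear pairing $S^N(E^\vee)\times S^NE\to\OO_C$ given by
$$\langle\phi_1\cdots\phi_N,\ v_1\cdots v_N\rangle=\sum_{\rho\in\mathfrak{S}_N}\prod_{i=1}^N\phi_i(v_{\rho(i)}).$$
On the fiber at $q$, the number $\langle y^\beta,G\rangle$ is $\beta_1!\cdots\beta_r!$ times the coefficient of $x^\beta$ in $G$. As $k$ has characteristic zero, $\langle\bar u,\bar s^{\,m}\rangle\neq0$.

Therefore $\langle u,s^m\rangle$ is a non-zero regular function on $U$, and its order at $q$ is exactly $m(\ord(s)-c)$. Its divisor on $C$ has degree zero, so this order is at most $0$. Hence $\ord(s)\leq c$, and we let $c$ tend to $\bsigma\cdot\alpha$.
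\end{proof}

We can now recover Nakayama's description of the big cone.

\begin{cor}\label{cor:big}
A real class $a\xi-tf$ is big if and only if $a>0$ and $t<a\sigma_1$.
\end{cor}

\begin{proof}
A big class has $a>0$, as one sees on a general fiber. If it is rational, then $t\leq a\sigma_1$ by \eqref{eq:sections} and Proposition \ref{prop:bound}. As the big cone is open, $t<a\sigma_1$ for all big classes. Conversely, Proposition \ref{prop:lift} with $\lambda=(1,0,\ldots,0)$ shows that $\xi-cf$ has an effective multiple for every rational $c<\sigma_1$. The class $f$ is effective too, and we conclude by \S\ref{ss:pos}.
\end{proof}

\section{Newton-Okounkov bodies with respect to linear flags}

\begin{defn}\label{def:flags}
A \emph{linear flag} over $q\in C$ is a flag $Y_\bullet$ on $\PP(E)$ in which $Y_1=F=\pi^{-1}(q)$ and $Y_2,\ldots,Y_r$ are linear subspaces of $F$. It is \emph{compatible} with $\HN_\bullet(E)$ if $Y_{\rk E_j+1}=\PP((E/E_j)|_q)$ for $j=1,\ldots,\ell$. Any compatible flag $Y^{\HN}_\bullet$ over $q$ may be chosen as the reference flag in $F$. We then say that $Y_\bullet$ \emph{belongs to} $\Omega_w$ if the flag it induces in $F$ does.
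\end{defn}

\subsection{The case of rank two}

\begin{exmp}
Let $r=2$, $\delta=\sigma_1-\sigma_2$ and $\eta=a(\xi-\sigma_1f)+bf$ with $a,b>0$. Then $P_w(\eta)$ is the part of the rectangle $[0,b]\times[0,a]$ where $\nu_1\leq b-\delta(a-\nu_2)$ if $w=\mathrm{id}$, and where $\nu_1\leq b-\delta\nu_2$ otherwise. These are the polygons obtained from Zariski decompositions in \cite[\S5.1]{Mon19}.
\end{exmp}

\subsection{Proofs of the main statements}

\begin{proof}[Proof of Theorem A]
By \S\ref{ss:schubert}, there is a basis $x_1,\ldots,x_r$ of $E|_q=\h^0(F,\OO_F(1))$ such that, inside $F$,
$$Y^{\HN}_{i+1}=\{x_1=\cdots=x_i=0\},\qquad Y_{i+1}=\{x_{w(1)}=\cdots=x_{w(i)}=0\}.$$
This basis is adapted, because $E_j|_q$ is the space of linear forms vanishing on $\PP((E/E_j)|_q)$.

Suppose first that $\eta=a\xi-tf$ is big and rational. Both $\Delta_{Y_\bullet}(\eta)$ and $P_w(\eta)$ are homogeneous in $\eta$, so we may assume that $a,t\in\mathbb{Z}$ and represent $\eta$ by $L=\OO(a)(-tF)$. By \eqref{eq:sections}, the non-zero sections of $L^{\otimes m}$ are the non-zero $s\in\h^0(U,S^{ma}E)$ with $\ord(s)\geq mt$. Such a section vanishes to order $\ord(s)-mt$ along $F$, and dividing and restricting to $F$ leaves $\bar s$. Hence, if $\alpha$ is the leading exponent of $\bar s$,
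\begin{equation}\label{eq:val}
\nu_{Y_\bullet}(s)=\big(\ord(s)-mt,\ \alpha_{w(1)},\ldots,\alpha_{w(r-1)}\big).
\end{equation}

\smallskip\noindent\emph{Step 1. The inclusion $P_w(\eta)\subseteq\Delta_{Y_\bullet}(\eta)$.}
Let $\nu=(\nu_1,\lambda_{w(1)},\ldots,\lambda_{w(r-1)})$ be a rational interior point of $P_w(\eta)$, so that $|\lambda|=a$ and $t<t+\nu_1<\bsigma\cdot\lambda$. Proposition \ref{prop:lift} with $c=t+\nu_1$ gives a section $u$ of some $L^{\otimes m}$, and $\nu_{Y_\bullet}(u)=m\nu$ by \eqref{eq:val}. Thus $\nu\in\Delta_{Y_\bullet}(\eta)$. By Corollary \ref{cor:big} the polytope $P_w(\eta)$ has non-empty interior, so these points are dense in it.

\smallskip\noindent\emph{Step 2. The inclusion $\Delta_{Y_\bullet}(\eta)\subseteq P_w(\eta)$.}
In \eqref{eq:val}, put $\lambda=\alpha/m$. Then $|\lambda|=a$, and Proposition \ref{prop:bound} gives $0\leq\ord(s)/m-t\leq\bsigma\cdot\lambda-t$. Thus every point $\nu_{Y_\bullet}(s)/m$ lies in the closed convex set $P_w(\eta)$.

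\smallskip\noindent\emph{Step 3. The global body and real classes.}
Let $K=\{(\nu,\eta)\mid\nu\in P_w(\eta)\}$. The relations $a=|\lambda|$ and $\nu_{i+1}=\lambda_{w(i)}$ for $i<r$ make $(\nu_1,\lambda,t)$ a system of rational linear coordinates on $\RR^r\times\N^1(\PP(E))_\RR$. In these coordinates $K$ is given by the $r+2$ linearly independent inequalities
$$\lambda_1,\ldots,\lambda_r\geq0,\qquad\nu_1\geq0,\qquad\bsigma\cdot\lambda-t-\nu_1\geq0.$$
So $K$ is a rational simplicial cone of full dimension. Its rational interior points are dense in it, and they lie over big classes by Corollary \ref{cor:big}. Steps 1 and 2 and the definition in \S\ref{ss:NO} now give $\Delta_{Y_\bullet}(\PP(E))=K$. Taking fibers, we get $\Delta_{Y_\bullet}(\eta)=P_w(\eta)$ for every big real class. By Corollary \ref{cor:big}, this includes $\xi-tf$ for all real $t<\mu_{\max}(E)$.
\end{proof}

\begin{proof}[Proof of Proposition B]
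Here $t=a\sigma_1-b$ with $a,b>0$, so the upper bound for $\nu_1$ in $P_w(\eta)$ is $b-\sum_i(\sigma_1-\sigma_i)\lambda_i$. It equals $b$ on the whole simplex $\{\lambda\in\RR^r_{\geq0}\mid|\lambda|=a\}$ exactly when all the $\sigma_i$ are equal, that is, when $E$ is semi-stable.
\end{proof}

\begin{remark}
The volume of a big class is $r!$ times the Euclidean volume of its body (by \cite[Theo. A]{LM09}, and by continuity for real classes). Integrating first with respect to $\nu_1$ in Theorem A, we recover the formula of Wolfe and Chen:
$$\vol_{\PP(E)}(\xi-tf)=r!\int_{\lambda\in\RR^r_{\geq0},\ |\lambda|=1}\max\{\bsigma\cdot\lambda-t,0\}\;d\lambda_1\cdots d\lambda_{r-1}.$$
For $t\geq\sigma_1$ both sides vanish, by Corollary \ref{cor:big}.
\end{remark}

\end{document}
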